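\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Za}{\mathbb{Z}}
\newcommand{\Na}{\mathbb{N}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Ff}{\mathcal{F}}

\title{The $p$-rank of curves of Fermat type via Pascal's triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Kk$ be algebraically closed, of characteristic $p>0$. Borges and Gon\c{c}alves expressed the $p$-rank of the curve $y^m=x^n+1$ as a count of binomial coefficients not divisible by $p$. In this note, we give a simpler proof of their theorem. A single binomial expansion shows that the entries of Pascal's triangle are the eigenvalues of the $p^h$-power map on the cohomology of the Fermat curve of degree $p^h-1$. The curve $y^m=x^n+1$ is a quotient of that curve, and it selects evenly spaced rows and columns of the triangle. The computation involves no differentials, genus formula, valuations, or character sums. It also gives the $p$-rank of $y^m=x^r(x^n+1)$.
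\end{abstract}

\section{Introduction}

Let $\Xx$ be a curve (nonsingular, projective, and irreducible) whose ground field $\Kk$ is algebraically closed of characteristic $p>0$. The points of the jacobian of $\Xx$ that are killed by $p$ form a group of order $p^{\gamma(\Xx)}$, and the exponent $\gamma(\Xx)$ is the $p$-rank of $\Xx$. The $p$-rank of a singular curve will mean that of its nonsingular model. By classical work of Hasse and Witt \cite{HW} and Serre \cite{Serre}, this invariant can be read off from the Frobenius map on $H^1(\Xx,\mathcal{O}_{\Xx})$ or, dually, from the Cartier operator on holomorphic differentials.

For Fermat curves, the subject has a long history. In 1949, Weil wrote their zeta functions in terms of Jacobi sums \cite{Weil}, so that their $p$-ranks can be reached through Stickelberger's theorem. Their jacobians and Hasse-Witt matrices were later investigated by Yui \cite{Yui}, Kodama and Washio \cite{KW}, and Gonz\'alez \cite{Gonz}. In 2010, Bassa and Beelen found the $p$-rank in degree $p^h-1$ \cite[Theorem 19]{BB}. In 2022, Borges and Gon\c{c}alves settled the case of all curves of Fermat type with the following result, which they stated for $\Kk=\bar{\mathbb{F}}_p$.

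\begin{theorem}[\cite{BG}, Theorem 1.1]\label{intro}
Suppose that $\alpha n=\beta m=p^h-1$, where $h,\alpha,\beta,m,n$ are positive integers and $m,n\geq 2$. Set
\begin{equation*}
T=\left\{(i,j)\in\Na^2 \ \middle\vert\ 0\leq i\alpha\leq j\beta\leq p^h-1 \text{ and } \binom{j\beta}{i\alpha}\not\equiv 0 \pmod p\right\}.
\end{equation*}
Then $\Ff_{m,n}:y^m=x^n+1$ has $p$-rank $\#T-(m+n+\gcd(m,n))$.
\end{theorem}

The proof in \cite{BG} starts from a basis of the holomorphic differentials of $\Ff_{m,n}$, quoted from the literature. That basis rests on a local study of the curve, whose plane model is usually singular at infinity. The proof then applies a formula for the iterates of the Cartier operator, solves a congruence to locate the surviving term, and uses a criterion for an eigenvector to lie in the span of the logarithmic differentials.

Our proof needs none of these steps. We compute only with monomials on the nonsingular plane curve $v^{p^h-1}=u^{p^h-1}+1$. In its cohomology, the binomial theorem gives
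\begin{equation*}
\left[\frac{v^b}{u^a}\right]^{p^h}=\binom{b}{a}\left[\frac{v^b}{u^a}\right]\qquad (0<a<b<p^h-1),
\end{equation*}
and passing to $\Ff_{m,n}$ amounts to keeping the monomials in $x=u^\alpha$ and $y=v^\beta$. Table \ref{pascal} illustrates the case $p^h=9$. It has $12$ nonzero entries, of which $4$ lie in an even row, and none in both an even row and an even column. Accordingly, $\Ff_{8,8}$, $\Ff_{4,8}$, and $\Ff_{4,4}$ have $3$-ranks $12$, $4$, and $0$.

\begin{table}[ht]
\centering
\caption{$\binom{b}{a}$ modulo $3$, for $0<a<b<8$.}\label{pascal}
\smallskip
\begin{tabular}{ccccccc}
\toprule
$b\backslash a$ & 1 & 2 & 3 & 4 & 5 & 6\\
\midrule
2 & 2 &   &   &   &   &  \\
3 & 0 & 0 &   &   &   &  \\
4 & 1 & 0 & 1 &   &   &  \\
5 & 2 & 1 & 1 & 2 &   &  \\
6 & 0 & 0 & 2 & 0 & 0 &  \\
7 & 1 & 0 & 2 & 2 & 0 & 1\\
\bottomrule
\end{tabular}
\end{table}

The ingredients have precedents, and our contribution is the short proof obtained by combining them. The two-chart description of the cohomology of a plane curve is standard \cite[Exercise III.4.7]{Hart}. Hasse-Witt matrices were computed with \v{C}ech cocycles by Bouw for cyclic covers of the line \cite[Section 5]{Bouw}, and her formula was extended to abelian covers by Mohajer and Zuo \cite[Lemma 5.1]{MZ}. The principle that degree $p^h-1$ encompasses the other degrees appears in the work of Pries and Ulmer on $y^d=x(1-x)$ \cite{PU}. In a similar spirit, vom Braucke recently computed the Cartier operator of maximal curves of Fermat type by pulling back to the Hermitian curve \cite{vB}. Finally, the use of the $h$-th iterate to obtain a diagonal operator, as well as the count that ends our proof, are as in \cite{BG}. No result of these papers is used below.

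The note has the following structure. Section \ref{prelim} recalls the two general facts about curves on which we rely. Section \ref{main} contains the whole proof of Theorem \ref{intro}. Section \ref{other} applies the same argument to a larger family of curves, and Section \ref{final} explains where the saving comes from.

\section*{Notation}

We keep the following conventions.
\begin{itemize}
\item $\Kk$ is any algebraically closed field of characteristic $p>0$
\item $\Na$ is the set of nonnegative integers
\item $q=p^h>2$ and $N=q-1$
\item $H^1(\Xx)$ stands for $H^1(\Xx,\mathcal{O}_{\Xx})$
\item $M^G$ is the set of elements of $M$ fixed by a group $G$.
\end{itemize}

\section{Preliminaries}\label{prelim}

Let $\Xx$ be a nonsingular, projective, irreducible curve over $\Kk$, covered by two affine open sets. Denote their coordinate rings by $A$ and $B$, and that of their intersection by $R$. Then
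\begin{equation*}
H^1(\Xx)=R/(A+B),
\end{equation*}
a quotient of $\Kk$-vector spaces \cite[Theorem III.4.5]{Hart}. We write $[f]$ for the class of $f\in R$. The Frobenius map of $H^1(\Xx)$ is the $p$-linear map given by $F[f]=[f^p]$. The first fact we need is the equality of the $p$-rank and the Hasse-Witt invariant.

\begin{theorem}[\cite{HW}; \cite{Serre}, \S\S 9--11]\label{hw}
For all sufficiently large $k$, we have $\gamma(\Xx)=\dim_{\Kk}F^k(H^1(\Xx))$.
\end{theorem}

The second fact concerns quotients. Let $G$ be a finite group of automorphisms of $\Xx$, of order prime to $p$, that preserves each of the two open sets. Their images cover the nonsingular curve $\Xx/G$, whose function field is $\Kk(\Xx)^G$, and the corresponding rings are $A^G$, $B^G$, and $R^G$ \cite[\S 7]{Mum}. Averaging over $G$ shows that every invariant class has a representative in $R^G$, and that $R^G\cap(A+B)=A^G+B^G$. Hence
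\begin{equation}\label{quotient}
H^1(\Xx/G)=H^1(\Xx)^G,
\end{equation}
and $F$ is induced by $f\mapsto f^p$ on both sides.

\section{The \texorpdfstring{$p$}{p}-rank of Fermat-type curves}\label{main}

In this section, $\Ff$ is the projective plane curve with affine equation $v^N=u^N+1$. It is nonsingular, since $p\nmid N$. We set $e_{a,b}=v^b/u^a$.

\begin{lemma}\label{key}
The classes $[e_{a,b}]$ with $0<a<b<N$ form a basis of $H^1(\Ff)$, and
\begin{equation*}
F^h[e_{a,b}]=\binom{b}{a}[e_{a,b}].
\end{equation*}
\end{lemma}

\begin{proof}
The curve $\Ff$ misses the point $(0:1:0)$, so two of the standard charts of the plane cover it, with
\begin{equation*}
A=\Kk[u,v],\qquad B=\Kk[1/u,\,v/u],\qquad R=\Kk[u,1/u,v].
\end{equation*}
In these charts, its equations are $v^N=1+u^N$ and $(v/u)^N=1+(1/u)^N$. Thus the $e_{a,b}$ with $a\in\Za$ and $0\leq b<N$ form a basis of $R$, those with $a\leq 0$ span $A$, and those with $a\geq b$ span $B$. The remaining ones give a basis of $R/(A+B)$. For $0<a<b<N$, we have
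\begin{equation*}
e_{a,b}^{\,q}=e_{a,b}\cdot\frac{(1+u^N)^b}{u^{aN}}=\sum_{s=0}^{b}\binom{b}{s}\,e_{a+(a-s)N,\;b}.
\end{equation*}
The terms with $s>a$ lie in $A$, because $a-N<0$. The terms with $s<a$ lie in $B$, because $a+N>b$. Only the term $s=a$ is left.
\end{proof}

We can now prove Theorem \ref{intro}, which we recall.

\begin{theorem}\label{theorem}
If $\alpha n=\beta m=N$ and $T$ is as in Theorem \ref{intro}, then
\begin{equation*}
\gamma(\Ff_{m,n})=\#T-(m+n+\gcd(m,n)).
\end{equation*}
\end{theorem}

\begin{proof}
The maps $(u,v)\mapsto(\zeta u,\xi v)$, with $\zeta^\alpha=\xi^\beta=1$, form a group $G$ of automorphisms of $\Ff$. It preserves both charts, and its order $\alpha\beta$ is prime to $p$. The functions $x=u^\alpha$ and $y=v^\beta$ are fixed by $G$ and satisfy $y^m=x^n+1$. As $[\Kk(u,v):\Kk(x,y)]\leq\alpha\beta$, they generate the fixed field, so $\Ff/G$ is the nonsingular model of $\Ff_{m,n}$.

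The map above multiplies $e_{a,b}$ by $\zeta^{-a}\xi^b$. Hence $[e_{a,b}]$ is invariant exactly when $\alpha\mid a$ and $\beta\mid b$, and by \eqref{quotient}, the classes $[e_{i\alpha,j\beta}]$ with $0<i\alpha<j\beta<N$ form a basis of $H^1(\Ff/G)$. By Lemma \ref{key}, the image of every positive power of $F^h$ on this space is spanned by the basis elements whose binomial coefficient is nonzero in $\Kk$. Theorem \ref{hw} then gives
\begin{equation}\label{interior}
\gamma(\Ff_{m,n})=\#\{(i,j)\in T\mid 0<i\alpha<j\beta<N\}.
\end{equation}

The inequalities $0\leq i\alpha\leq j\beta\leq N$ define the triangle with vertices $(0,0)$, $(0,m)$, and $(n,m)$, and \eqref{interior} counts the points of $T$ in its interior. The three sides contain $m+1$, $n+1$, and $\gcd(m,n)+1$ lattice points, so the boundary contains $m+n+\gcd(m,n)$. All of these belong to $T$. Indeed, $\binom{b}{0}=\binom{b}{b}=1$, while $\binom{N}{a}\equiv(-1)^a \pmod p$ for $0\leq a\leq N$, since $(1+t)^N=(1+t^q)/(1+t)$ in characteristic $p$.
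\end{proof}

\section{A formula for other types of curves}\label{other}

In \cite[Theorem 3.5 and Section 6]{BG}, certain curves $y^m=x^r(x^n+1)$ are related to curves of Fermat type by means of the Kani-Rosen isogeny. With Lemma \ref{key}, they can be treated directly, just by changing the group.

\begin{corollary}
Let $m,n,\varepsilon$ be positive integers with $mn\varepsilon=N$, and let $r\in\Na$. Then the curve $y^m=x^r(x^n+1)$ has $p$-rank
\begin{equation*}
\#\left\{(i,j)\in\Za^2\ \middle\vert\ 0<im-jr<jn<mn \text{ and } \binom{jn\varepsilon}{(im-jr)\varepsilon}\not\equiv 0\pmod p\right\}.
\end{equation*}
\end{corollary}

\begin{proof}
The functions $x=u^{m\varepsilon}$ and $y=u^{r\varepsilon}v^{n\varepsilon}$ on $\Ff$ satisfy the given equation. They are fixed by the group $G$ of maps $(u,v)\mapsto(\zeta u,\xi v)$ with $\zeta^{m\varepsilon}=\zeta^{r\varepsilon}\xi^{n\varepsilon}=1$. These conditions imply $\zeta^N=\xi^N=1$, so $G$ acts on $\Ff$. Since $[\Kk(u,v):\Kk(x,y)]\leq mn\varepsilon^2=|G|$, the nonsingular model of the curve is $\Ff/G$.

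Suppose that $e_{a,b}$ is invariant. Taking $\zeta=1$ shows that $b=jn\varepsilon$ for some $j$. Then $e_{a,b}/y^j$ is an invariant power of $u$, hence a power of $x$. The invariant $e_{a,b}$ are therefore the functions $y^j/x^i$, for which $a=(im-jr)\varepsilon$ and $b=jn\varepsilon$. The argument that gave \eqref{interior} now gives the result.
\end{proof}

\section{A final remark}\label{final}

Under Serre duality, $F$ is adjoint to the Cartier operator, so the eigenvalues found here are necessarily those found in \cite{BG}. What changes is the work needed to reach them. Holomorphic differentials form a subspace cut out by conditions at every place, and one has to show both that the proposed differentials meet these conditions and that there are no others. The space $H^1(\Ff)$ is instead a quotient of a space spanned by monomials, in which two evident families of monomials are set to zero. This one description provides the basis and also disposes of the unwanted terms in the binomial expansion. The places of $\Ff_{m,n}$ at infinity never have to be examined, since taking invariants produces the nonsingular model directly.

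\end{document}
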